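\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\title[Brill--Noether theory of curves on toric surfaces]{Brill--Noether theory of curves on toric surfaces: the boundary determines the gonality sequence}
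\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cools, D'Adderio, Jensen and Panizzut, the gonality sequence of a smooth curve on $\PP^1\times\PP^1$ depends only on its bidegree. We find the form that this statement takes on every smooth toric surface, and more generally on every rational surface with a big anticanonical divisor $D$ with simple normal crossings. The gonality sequence of a smooth curve $C$ depends only on its class and on $C\cap D$. If $C$ is transverse to $D$ and no proper part of $C\cap D$ comes from a line bundle on the surface, it is the sequence of a general curve in $|C|$. An example of genus $12$ shows that the dependence on $C\cap D$ is real, so the Newton polygon alone does not determine the gonality sequence.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. By a \emph{smooth curve} on a surface we mean a smooth irreducible projective curve $C$ of genus $g\geq2$. Write $W^r_d(C)$ for the locus of line bundles of degree $d$ on $C$ with at least $r+1$ independent sections. The numbers
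$$d_r(C)=\min\{d\mid W^r_d(C)\neq\emptyset\},\qquad r\geq1,$$
form the \emph{gonality sequence} of $C$, see \cite{LM}. For smooth plane curves it is given by a theorem of Max Noether \cite{Har}. Cools, D'Adderio, Jensen and Panizzut proved the following analogue.

\begin{thm}[{\cite{CDJP}}]\label{thm_quadric}
If $C\subset\PP^1\times\PP^1$ is a smooth curve of bidegree $(m,n)$ and $0<r<g$, then $d_r(C)$ is the minimum of $an+bm-h$ over the integers $0\leq a<m$, $0\leq b<n$ and $h\geq0$ with $r=(a+1)(b+1)-1-h$.
\end{thm}

They treat the general curve tropically, and arbitrary smooth curves by an induction that is special to $\PP^2$ and $\PP^1\times\PP^1$. In \cite[Section 5]{CDJP} they raise the question of other surfaces. For Hirzebruch surfaces, the gonality sequence can now be read off from the description of splitting loci by Larson and Vemulapalli \cite{LV}. On other rational surfaces, the known results mostly concern pencils and the Clifford index. We refer to \cite{Kaw,CC} for toric surfaces, to \cite{Par,Knu} for del Pezzo surfaces, and to \cite{LC,GK} for more general anticanonical surfaces.
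\vspace{\baselineskip}

Here we deal with every rank and every smooth curve, on a class of surfaces that includes all smooth projective toric surfaces and all weak del Pezzo surfaces. A \emph{positive pair} $(S,D)$ consists of a smooth projective rational surface $S$ with $-K_S$ big and a reduced simple normal crossing divisor $D\in|-K_S|$. For a smooth curve $C\subset S$, we call $C\cap D$ \emph{indecomposable} if $C$ meets $D$ transversally and there is no nonempty proper subset $P'\subset C\cap D$ such that $\OO_D(P')$ is the restriction of a line bundle on $S$.

\begin{thm}\label{thm_main}
Let $(S,D)$ be a positive pair and let $C\subset S$ be a smooth curve.
\begin{enumerate}
\item If $C'\in|C|$ is a smooth curve with $C'\cap D=C\cap D$ as schemes, then $d_r(C')=d_r(C)$ for all $r$.
\item If $C\cap D$ is indecomposable, then $C$ has the same gonality sequence as a general member of $|C|$.
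\end{enumerate}
\end{thm}

A Laurent polynomial is \emph{nondegenerate} if the curve it defines in the toric surface of its Newton polygon is smooth and transverse to the boundary.

\begin{cor}\label{cor_polygon}
Let $f$ be a nondegenerate Laurent polynomial whose Newton polygon $\Delta$ has at least two interior lattice points. The gonality sequence of the curve $f=0$ depends only on $\Delta$ and on the coefficients of $f$ along $\partial\Delta$. If $\Delta$ is not a Minkowski sum of two lattice polytopes of positive dimension, it depends only on $\Delta$.
\end{cor}

Theorem \ref{thm_quadric} and the results on $d_1$ in \cite{Kaw,CC} suggest that $\Delta$ might always be enough. This is false.

\begin{thm}\label{thm_example}
Let $C$ be the curve of genus $12$ defined by a nondegenerate polynomial
$$a_{11}x^6y^2+a_{22}y^6+a_{33}x^2+2a_{12}x^3y^4+2a_{13}x^4y+2a_{23}xy^3+(\text{interior terms})$$
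with Newton polygon $\mathrm{conv}\{(6,2),(0,6),(2,0)\}$. Then $d_3(C)=11$ if the symmetric matrix $(a_{ij})$ is singular, and $d_3(C)=12$ otherwise. Both cases occur.
\end{thm}

Under stronger conditions on the boundary points, we also control the dimensions of the Brill--Noether loci.

\begin{thm}\label{thm_dim}
Let $(S,D)$ be a positive pair and let $C$ be a smooth curve meeting $D$ transversally in $p_1,\dots,p_b$. Assume that
\begin{enumerate}
\item[(a)] $\OO_D(\sum m_ip_i)$ is the restriction of a line bundle on $S$ only if $m_1=\dots=m_b$;
\item[(b)] the classes $p_i-p_j$ generate a Zariski dense subgroup of the Jacobian $J(C)$.
\end{enumerate}
Then, for all $r$ and $d$, the locus $W^r_d(C)$ has the same dimension as for a general member of $|C|$. On a weak del Pezzo surface of degree at least $3$, this conclusion holds for every smooth curve.
\end{thm}

\begin{rem}
Theorem \ref{thm_main} explains why no boundary data appear in Theorem \ref{thm_quadric}. On $\PP^1\times\PP^1$ we may take for $D$ any nonsingular curve $\sigma=0$ of bidegree $(2,2)$. By part (1), the closure of the set of equations of smooth curves with $d_r\leq d$ is invariant under translation by each space $\sigma\cdot H^0(\OO(m-2,n-2))$. These spaces span $H^0(\OO(m,n))$, so $d_r$ is constant. Thus Theorem \ref{thm_quadric} follows from its generic case. We do not give a closed formula for the generic sequence on an arbitrary positive pair.
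\end{rem}

Our approach is guided by the Poisson structure on moduli of sheaves \cite{Muk,Bot}, although we only use Serre duality. Suppose that a Brill--Noether stratum lies over a proper subvariety of $|C|$. A conormal vector to that subvariety then generates a linear flow on a generalized Jacobian which preserves the stratum, much as in the study of Lagrangian fibrations in \cite{HO}. We show that this flow also preserves the leading terms along $D$ of the sections of the line bundles and of their twists. On a deepest stratum, ampleness of the theta divisor forces the flow to be trivial on $J(C)$. The passage to a deepest stratum is suggested by the very stable Higgs bundles of \cite{HH}. The tools are the approximations of Auslander and Buchweitz \cite{AB} and the smoothness of Harder--Narasimhan strata \cite{DL}. The proof of Theorem \ref{thm_dim} is modelled on Bayer's isotropy argument for K3 surfaces \cite[Section 7]{Bay}.
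\vspace{\baselineskip}

Section \ref{sec_res} constructs resolutions with unobstructed deformations, and Section \ref{sec_def} produces deformations that are trivial along $D$. Theorem \ref{thm_main} and Corollary \ref{cor_polygon} are proved in Section \ref{sec_gon}, and Theorem \ref{thm_dim} in Section \ref{sec_dim}. Section \ref{sec_sharp} contains the proof of Theorem \ref{thm_example}, which uses nothing from the other sections.

\section{Resolutions of line bundles}\label{sec_res}

Fix a positive pair $(S,D)$ with irreducible components $D_i$, and a smooth curve $C\subset S$. Let $U\subset|C|$ be the open set of smooth curves. Since $H^1(K_S)=0$, every anticanonical divisor satisfies $h^0(\OO)=1$. In particular $D$ is connected of arithmetic genus one, and $C$ is not a component of $D$.

\begin{lem}\label{lem_H}
There are positive integers $k_i$ such that $H=\sum D_i/k_i$ satisfies $H\cdot D_i>0$ for all $i$. This $\QQ$-divisor is big and semiample, and $H\cdot C>0$.
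\end{lem}

\begin{proof}
The positive part of the Zariski decomposition of $D$ is nef, big, effective and supported on $D$, so it is positive on some $D_i$. Add to it small positive multiples of the components on which it is positive. It remains nef and becomes positive on their neighbours too. By repeating this, we reach a divisor that is positive on all $D_i$. Add a small multiple of $D$ and rescale to obtain $H$. An integral multiple of $H$ is effective with ample normal bundle, hence semiample \cite[Example 1.2.30]{Laz}. If $H\cdot C=0$, then $D\cdot C=0$ and $C^2=2g-2>0$, which contradicts the Hodge index theorem.
\end{proof}

Let $\rho:\cS\to S$ be the root stack of order $k_i$ along each $D_i$, see \cite{Cad}. It is a smooth projective orbifold surface; we refer to \cite{Nir} for sheaves on such stacks and their moduli. Let $\cD$ be the reduced preimage of $D$, let $\sigma$ be its equation, and put $\OO(j)=\OO_\cS(j\cD)$. Then
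$$K_\cS=\OO(-1),\qquad \rho_*\OO(j)=\OO_S(\lfloor jH\rfloor),\qquad \rho_*\OO_\cD=\OO_D.$$
Kawamata--Viehweg vanishing for $j<0$, and then Serre duality, give
\begin{equation}\label{eq_van}
H^1(\cS,\OO(j))=0\quad\text{for all }j\in\ZZ.
\end{equation}
This vanishing is the reason for passing to $\cS$.

The map $\rho$ is flat, $\rho_*$ is exact, and we regard sheaves on $S$ as sheaves on $\cS$ by pullback. For a line bundle $L$ on $C$, the projection formula gives $H^0(L(j))=H^0(C,L(\lfloor jH\rfloor))$ and
$$\Ext^1_\cS(L,L)=\Ext^1_S(L,L),\qquad \Ext^1_\cS(L,L(-1))=\Ext^1_S(L,L\otimes K_S).$$
The condition that $\rho^*\rho_*L\to L$ be an isomorphism is open in flat families. So small deformations of $L$ on $\cS$ are again line bundles on members of $U$.

All nontrivial stabilizers of $\cS$ lie on $\cD$, and a line bundle descends to $S$ if they act trivially on it. Therefore:
\begin{equation}\label{eq_descend}
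\text{a line bundle on $D$ extends to $S$ if its pullback to $\cD$ extends to $\cS$.}
\end{equation}

\begin{defi}\label{def_good}
A \emph{good resolution} of a line bundle $L$ on $C$ is an exact sequence $0\to F\to G\to L\to0$ on $\cS$, together with a filtration $0=G_0\subset G_1\subset\dots\subset G_s=G$, such that:
\begin{enumerate}
\item $F$ is a direct sum of line bundles $\OO(j)$, the sheaf $G$ is locally free, and $H^1(G(j))=0$ for all $j\in\ZZ$;
\item the quotients $M_i=G_i/G_{i-1}$ are torsion-free, and for all $i$ we have $\Hom(G_i,G/G_i)=\Hom(G_i,M_i(-1))=0$.
\end{enumerate}
Its \emph{chain} is the diagram $E=(G_1\to\dots\to G_s\to L)$.
\end{defi}

By Serre duality, condition (1) gives $\Ext^1(F,G)=\Ext^1(G,F)=0$.

\begin{lem}\label{lem_exist}
Every line bundle $L$ on $C$ has a good resolution. The same holds over any algebraically closed extension of $\CC$.
\end{lem}

\begin{proof}
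Let $N_C$ be the normal bundle of $C$. By Lemma \ref{lem_H}, the module
$$\bigoplus_{j\in\ZZ}\Ext^1(L,\OO(j))=\bigoplus_{j\in\ZZ}H^0\big(C,N_C\otimes L^{-1}(\lfloor jH\rfloor)\big)$$
is finitely generated over $\bigoplus_j H^0(\OO(j))$. Homogeneous generators of degrees $j_a$ define an extension $0\to F\to G\to L\to0$ with $F=\bigoplus_a\OO(j_a)$. By construction, $\Hom(F,\OO(j))\to\Ext^1(L,\OO(j))$ is onto for all $j$. Together with \eqref{eq_van}, this gives $\Ext^1(G,\OO(j))=0$, and dually $H^1(G(j))=0$, for all $j$. Taking $j$ large and divisible shows that $F^\vee\to\mathcal{E}xt^1(L,\OO)$ is onto. Hence $\mathcal{E}xt^1(G,\OO)=0$. As $G$ has projective dimension at most one, it is locally free.

Let $G_\bullet$ be the Harder--Narasimhan filtration for slope stability with respect to an ample class on $S$. Twisting by $\OO(-1)$ strictly lowers slopes, so condition (2) holds.
\end{proof}

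\begin{lem}\label{lem_smooth}
For fixed $F$, the good resolutions of line bundles on members of $U$ form a smooth algebraic stack $\cX$. The numbers $h^0(L(j))$ are locally constant on $\cX$. Every first order deformation of the chain $E$ comes from a tangent vector to $\cX$.
\end{lem}

\begin{proof}
The conditions in Definition \ref{def_good} are open. Indeed, since $H$ is ample on $D$, the map $H^1(G(j-1))\to H^1(G(j))$ is surjective for $j\gg0$ and injective for $j\ll0$, uniformly in a bounded family. So only finitely many $j$ have to be tested.

The obstructions to deforming the flag $G_\bullet$ lie in $\Ext^2(G_\bullet,G_\bullet)$, computed in the abelian category of chains of sheaves (compare \cite[\S1]{DL}). The chain $G_\bullet$ is an iterated extension of the chains $(0\to\dots\to0\to M_i=\dots=M_i)$ that start in position $i$. Hence the obstruction space has a filtration by subquotients of the groups
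$$\Ext^2(M_i,G_i)=\Hom(G_i,M_i(-1))^\vee=0.$$
So the stack of flags is smooth. Since $\Ext^1(F,G)=0$, the spaces $\Hom(F,G)$ form a vector bundle over it, and $\cX$ is open in this bundle.

By \eqref{eq_van} we have $h^0(L(j))=h^0(G(j))-h^0(F(j))$, which is locally constant because $H^1(G(j))=0$. Finally, in a first order deformation of $E$ the kernel of the last map is a deformation of $F$. It is trivial because $\Ext^1(F,F)=0$.
\end{proof}

\section{Deformations that are trivial along the boundary}\label{sec_def}

Let $P$ be the scheme $C\cap D$. A \emph{framing} of a line bundle $L$ on $C$ is an isomorphism $L|_P\cong\OO_P$. The framed line bundles of degree $d$ form a torsor $\tilde J^d$ under the generalized Jacobian $\tilde J$, which is a connected commutative algebraic group. By adjunction and Serre duality, its Lie algebra is
$$H^1(C,\OO_C(-D))=H^0(C,N_C)^\vee=T_C^*U.$$
The differential of $\tilde J\to J(C)$ is the natural map to $H^1(\OO_C)$, which we write as $\xi\mapsto\sigma\xi$.

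Fix a good resolution of a framed line bundle $L$. Let $\Xi\subset T_C^*U$ be the annihilator of the image of the differential of $\cX\to U$ at this point.

\begin{prop}\label{prop_flow}
For every $\xi\in\Xi$ there is a first order deformation $\tilde E=(\tilde G_1\to\dots\to\tilde G_s\to\tilde L)$ of $E$, together with trivializations of the chain $\tilde E|_\cD$ and of the sheaves $\tilde M_i=\tilde G_i/\tilde G_{i-1}$, such that:
\begin{enumerate}
\item the two induced trivializations of $\tilde M_i|_\cD$ agree;
\item $\tilde L$ is a line bundle on the constant curve $C$, and with the induced framing it represents the tangent vector $\xi$ to $\tilde J^d$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E_i=G_i$ for $0\leq i\leq s$ and $E_{s+1}=L$, with maps $f_i:E_i\to E_{i+1}$. For any second chain $E'$ there is an exact sequence \cite{GoK}
$$\Ext^1(E,E')\longrightarrow\bigoplus_{i=1}^{s+1}\Ext^1(E_i,E'_i)\stackrel{\delta}{\longrightarrow}\bigoplus_{i=1}^{s}\Ext^1(E_i,E'_{i+1}),$$
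where $\delta(v)_i=v_{i+1}f_i-f'_iv_i$.

The class $\xi$ defines an extension of $L$ by $L(-D)$ on $C$, hence an element of $\Ext^1(L,L(-1))$. Its Serre pairing with a deformation $v\in\Ext^1(L,L)$ is, up to sign, its pairing with the deformation of the support, which is the image of $v$ in $H^0(\mathcal{E}xt^1(L,L))=H^0(N_C)$. Take $E'=E$. By Lemma \ref{lem_smooth}, the functional $(v_i)\mapsto\langle\xi,v_{s+1}\rangle$ vanishes on $\ker\delta$. So it equals $\sum_i\langle\eta_i,\delta(v)_i\rangle$ for some $\eta_i\in\Ext^1(E_{i+1},E_i(-1))$. With $\eta_0=0$, comparison of the terms in each $v_i$ gives
$$f_s\eta_s=\xi\qquad\text{and}\qquad \eta_if_i=f_{i-1}\eta_{i-1}\quad(1\leq i\leq s).$$
Now take the shifted chain $E'_i=E_{i-1}(-1)$. The last equations say that $(\eta_{i-1})_i$ lies in the kernel of $\delta$ for this $E'$. It therefore comes from an extension $0\to E'\to E''\to E\to0$.

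Let $\iota:E'\to E$ be the morphism with components $\sigma f_{i-1}$. The pushout of $E''$ along $\iota$ is an extension of $E$ by $E$, that is, a first order deformation $\tilde E$. If $\Psi$ is a right exact functor with $\Psi(\iota)=0$, then $\Psi(E'')\to\Psi(\tilde E)$ factors through $\Psi(E)$. This gives a splitting of $\Psi(\tilde E)\to\Psi(E)$ which is natural in $\Psi$. Restriction to $\cD$ kills $\iota$ because of the factor $\sigma$. The functor $E\mapsto\operatorname{coker}(E_{i-1}\to E_i)$ kills $\iota$ because of the factor $f_{i-1}$. We obtain the trivializations, and naturality gives (1).

The last term $\tilde L$ is the pushout along $\sigma$ of the extension $f_s\eta_s=\xi$. If $(\xi_{\alpha\beta})$ is a \v Cech cocycle for $\xi$ with values in $\OO_C(-D)\subset\OO_C$, then $\tilde L$ is obtained from $L$ by regluing with $1+\eps\xi_{\alpha\beta}$, with the evident trivialization along $D$. This is (2).
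\end{proof}

We draw two consequences. A framing identifies $H^0(L(j)|_\cD)$ with the fixed vector space $Q_j=H^0(\OO_C(j)|_\cD)$. Let
$$\Lambda_j(L)\subset Q_j$$
be the image of $H^0(L(j))$. It is isomorphic to $H^0(L(j))/H^0(L(j-1))$, and it records the leading terms of sections along the boundary.

\begin{lem}\label{lem_leading}
The subspaces $\Lambda_j$ are constant along the deformation of Proposition \ref{prop_flow}.
\end{lem}

\begin{proof}
Since $H^1(F(j))=H^1(G(j-1))=0$, the space $H^0(\tilde G_s(j))$ surjects both onto $H^0(\tilde L(j))$ and onto $H^0(\tilde G_s(j)|_\cD)$. So the image of $H^0(\tilde L(j))$ in $Q_j[\eps]$ equals the image of $H^0(\tilde G_s(j)|_\cD)$. The latter is determined by $\tilde E|_\cD$, which is trivial compatibly with the framing.
\end{proof}

\begin{lem}\label{lem_indec}
Suppose that $C\cap D$ is indecomposable. If $\xi\in\Xi$ and $\sigma\xi=0$, then $\xi=0$.
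\end{lem}

\begin{proof}
Consider the deformation of Proposition \ref{prop_flow}. Since $\sigma\xi=0$, there is a trivialization $\tilde L\cong L[\eps]$. It lifts to a trivialization $\tilde G_s\cong G[\eps]$, because the obstruction lies in $\Ext^1(G,F)=0$. This one carries $\tilde G_i$ to $G_i[\eps]$, because $\Hom(G_i,G/G_i)=0$. So the whole chain $\tilde E$ is trivial.

Compare this trivialization with those of Proposition \ref{prop_flow}. The differences are an endomorphism $a$ of the chain $E|_\cD$ and endomorphisms $a_i$ of the sheaves $M_i$ on $\cS$, such that $a$ induces $a_i|_\cD$ on $M_i|_\cD$. The endomorphism that $a$ induces on $F|_\cD$ also extends to $F$, by \eqref{eq_van}. On $L|_\cD$, the endomorphism $a$ is a function on $P$. It describes the change of framing, so it is constant if and only if $\xi=0$.

Let $c$ be a value of this function and $P_c\subset P$ the set where it is attained. Pass to generalized $c$-eigenspaces in the exact sequences
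$$0\to G_{i-1}|_\cD\to G_i|_\cD\to M_i|_\cD\to0,\qquad 0\to F|_\cD\to G|_\cD\to L|_\cD\to0,$$
and take determinants. If $M_{i,c}\subset M_i$ and $F_c\subset F$ are the corresponding direct summands, we find that the pullback of $\OO_D(P_c)$ to $\cD$ is the restriction of
$$(\det F_c)^{-1}\otimes\bigotimes_i\det M_{i,c}.$$
By \eqref{eq_descend} and indecomposability, $P_c=P$.
\end{proof}

\section{The gonality sequence for curves with a given boundary}\label{sec_gon}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Denote the given curve by $C_0$, and let $U_0\subset U$ be the set of curves that meet $D$ in the scheme $C_0\cap D$. Fix $r$ and $d$ with $W^r_d(C_0)\neq\emptyset$, and let $\cW\to U$ be the relative locus $W^r_d$. This map is proper. For (1), it suffices by symmetry to show that its image contains $U_0$. For (2), it suffices to show that its image is dense, since linear series on the general curve specialize to $C_0$.

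\smallskip
\emph{Step 1: a deepest stratum.} Choose $N$ such that, for $L$ of degree $d$, the bundle $L(\lfloor-NH\rfloor)$ has negative degree and $L(\lfloor NH\rfloor)$ has degree greater than $2g-2$. The function
$$\nu(C,L)=\sum_{|j|\leq N}h^0(L(j))$$
is upper semicontinuous on $\cW$. Let $\nu_0$ be its maximum over $U_0$. Remove from $U$ the closed image of $\{\nu>\nu_0\}$, to get an open set $U^\circ\supset U_0$. The locus $\cZ\subset\cW|_{U^\circ}$ where $\nu=\nu_0$ is proper over $U^\circ$. Each $h^0(L(j))$ is locally constant on $\cZ$, since these functions are upper semicontinuous and their sum is constant.

Let $\cY$ be an irreducible component of $\cZ$, with its reduced structure, whose image meets $U_0$. Its image $B$ is closed in $U^\circ$.

\smallskip
\emph{Step 2: the tangent spaces of $\cY$.} Apply Lemma \ref{lem_exist} at the geometric generic point of $\cY$ and spread out. This gives a family of good resolutions over a variety that is \'etale over $\cY$. So a general point $y\in\cY$ has a good resolution $x\in\cX$ such that $T_y\cY$ lies in the image of $T_x\cX$. Conversely, by Lemma \ref{lem_smooth}, a neighbourhood of $x$ is reduced and maps into $\cZ$. It maps into $\cY$ if $y$ lies on no other component. Therefore $T_y\cY$ is exactly the image of $T_x\cX$.

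Let $C\in B$ be general and let $Y\subset\Pic^d(C)$ be an irreducible component of the fiber of $\cY$. By generic smoothness, at a general point $y\in Y$ the map $T_y\cY\to T_CB$ is onto with kernel $T_yY$. Hence the space $\Xi$ of the resolution $x$ is the conormal space of $B$ at $C$. In particular, it does not depend on $y$.

\smallskip
\emph{Step 3: every $\xi\in\Xi$ satisfies $\sigma\xi=0$.} Let $\tilde Y\subset\tilde J^d$ be the preimage of $Y$. It is closed. As the $h^0(L(j))$ are constant on $Y$, the subspaces $\Lambda_j$ define a morphism to a product of Grassmannians,
$$\Lambda:\tilde Y\to\prod_{|j|\leq N}\Gr(Q_j).$$
By Step 2, Proposition \ref{prop_flow} and Lemma \ref{lem_leading}, the invariant vector field $\xi$ is tangent to $\tilde Y$ at its general points and is killed there by the differential of $\Lambda$. So its flow preserves the graph of $\Lambda$. Let $\Gamma\subset\tilde J$ be the identity component of the stabilizer of this graph. It is an algebraic subgroup whose Lie algebra contains $\xi$. Its image $A\subset J(C)$ is an abelian subvariety, and we claim that $A=0$.

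Normalize the Poincar\'e bundle at a point of $C\cap D$. Let $V_j$ be the resulting vector bundle on $Y$ with fibers $H^0(L(j))$. The pullback of $V_j/V_{j-1}$ to $\tilde Y$ is the subbundle of $Q_j\otimes\OO$ with fibers $\Lambda_j(L)$, so it is trivial on every $\Gamma$-orbit. Since $V_{-N}=0$, the pullback of $\det V_N$ is trivial on every orbit too. On the other hand $c_1(V_N)=-\theta$, where $\theta$ is the class of the theta divisor \cite[VII, \S4]{ACGH}. Thus $\theta|_A$ pulls back to zero in $H^2(\Gamma,\QQ)$.

Now $\Gamma\to A$ is a surjective homomorphism of connected commutative algebraic groups. Both are homotopy equivalent to real tori, and the map on $H_1(-,\QQ)$ is onto. Hence $H^2(A,\QQ)\to H^2(\Gamma,\QQ)$ is injective, and $\theta|_A=0$. As $\theta$ is ample, $A=0$. It follows that $\sigma\xi=0$.

\smallskip
\emph{Step 4: conclusion.} The map $\xi\mapsto\sigma\xi$ is dual to the inclusion $H^0(N_C(-D))\subset H^0(N_C)$. By Step 3, the space $T_CB$ contains $H^0(N_C(-D))$. Let $\hat B\subset H^0(\OO_S(C))$ be the closure of the affine cone over $B$. Its tangent space at a general point contains the fixed subspace $H^0(\OO_S(C-D))$. So $\hat B$ is invariant under translation by that subspace. Since $h^0(\OO_D)=1$, suitably scaled equations of two members of $U_0$ differ by such a translation. As $B$ meets $U_0$ and is closed in $U^\circ$, it contains $U_0$. This proves (1).

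Now assume that $C_0\cap D$ is indecomposable. Among the curves transverse to $D$, those with decomposable boundary form a countable union of closed sets, because $\Pic(S)$ is countable. Since $C_0\in B$, we may choose the curve $C$ in Step 2 with indecomposable boundary. Step 3 and Lemma \ref{lem_indec} then give $\Xi=0$. So $B$ is dense in $U$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_polygon}]
Let $S$ be a toric resolution of the toric surface of $\Delta$, and let $D$ be its boundary. This is a positive pair. The interior monomials vanish along $D$, so the first claim is Theorem \ref{thm_main}(1). Suppose that $\OO_D(P')$ is the restriction of a line bundle $M$ for a nonempty proper subset $P'\subset C\cap D$. Then $M$ and $\OO_S(C)\otimes M^{-1}$ are nontrivial and have nonnegative degree on each $D_i$, so they are nef. Their polytopes have positive dimension and sum $\Delta$. The second claim now follows from Theorem \ref{thm_main}(2).
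\end{proof}

\section{The dimension of the Brill--Noether loci}\label{sec_dim}

Let $C$ satisfy the hypotheses (a) and (b) of Theorem \ref{thm_dim}. The \emph{skeleton} of a good resolution of a framed line bundle on $C$ consists of the sheaves $M_i$ on $\cS$, the chain $E|_\cD$, the identifications of its graded pieces with the $M_i|_\cD$, and the framing. The deformations of Proposition \ref{prop_flow} have constant skeleton. The next lemma, which is a version of the tame symbol argument in $K$-theory, shows that the framed line bundle cannot move along an actual curve with constant skeleton.

\begin{lem}\label{lem_rigid}
Let $T$ be a nonsingular projective curve with function field $k$. Consider a $k$-point of $\cX$ that resolves a framed line bundle on $C_k$. Suppose that its skeleton is isomorphic to the base change of the skeleton of a framed $\CC$-point of $\cX$ over $C$. Then the induced map $T\dashrightarrow\tilde J^d$ is constant.
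\end{lem}

\begin{proof}
Extend the line bundle to $\cL$ on $C\times T$. The framing consists of rational sections $s_i$ of $\cL_i=\cL|_{p_i\times T}$. Fix a point of $T$, with local ring $R$ and uniformizer $t$, and let $m_i$ be the order of $s_i$ there. We first show that the $m_i$ are equal.

Let $\Sigma$ be either $\cS$ or $\cD$. Consider coherent sheaves $\mathcal N,\mathcal N'$ of finite Tor-dimension on $\Sigma_R$, and a morphism $\varphi:\mathcal N\to\mathcal N'$ that is an isomorphism over $k$. The cohomology of its cone is killed by a power of $t$, so the direct image of the cone on $\Sigma$ is a perfect complex. Let $\lambda(\varphi)\in\Pic(\Sigma)$ be its determinant. If the isomorphism $\varphi$ is only defined over $k$, put
$$\lambda(\varphi)=\lambda(t^e\varphi)-\lambda(t^e\,\mathrm{id}_{\mathcal N}),\qquad e\gg0.$$
Two morphisms that agree over $k$ agree after multiplication by a power of $t$. Hence, by additivity of determinants, $\lambda$ is well defined and additive in short exact sequences. If $\mathcal N$ and $\mathcal N'$ live on $\cS_R$ and $\sigma$ is injective on them, then $\lambda(\varphi|_\cD)=\lambda(\varphi)|_\cD$.

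Extend $G$ to a torsion-free sheaf on $\cS_R$ that surjects onto $\cL$. Extend the $G_i$ to saturated subsheaves, and $F$ to the kernel of the surjection. Then $\sigma$ is injective on all these sheaves, on the graded pieces and on $\cL$. So the defining sequences stay exact on $\cD_R$.

Compare them with the constant resolution through the isomorphism of skeleta. On the $M_i|_\cD$, this isomorphism comes from $\cS_k$. The same is true on $F|_\cD$: by \eqref{eq_van} it lifts to an endomorphism of $F_k$, whose determinant is a nonzero scalar. On the last term, $\lambda$ is the pullback of $\OO_D(\pm\sum m_ip_i)$. By additivity, this line bundle extends to $\cS$. By \eqref{eq_descend} and (a), the $m_i$ are equal.

Thus all $s_i$ have the same divisor, and the $\cL_i$ are isomorphic. The homomorphism $J(C)\to\Pic^0(T)$ defined by $\cL$ kills each $p_i-p_j$, so it vanishes by (b). By the seesaw principle, $\cL$ is an exterior product of line bundles on $C$ and $T$. The $s_i$ are then rational sections of one line bundle with the same divisor, so their ratios are constant.
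\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dim}]
Take $L\in W^r_d(C)$ and a good resolution of it. Let $X$ be a connected smooth chart of $\cX$ containing this resolution. We claim that $X\to U$ is flat along the scheme-theoretic fiber $X_C$.

Let $\tilde X_C\to X_C$ be the $(\CC^*)^b$-torsor of framings. Let $Z$ be a reduced irreducible component of $\tilde X_C$ and $z\in Z$ a general point. By the definition of $\Xi$,
$$\dim T_z\tilde X_C=\dim X-\dim U+b+\dim\Xi.$$
Let $V\subset T_z\tilde X_C$ be the subspace along which the skeleton is constant. By Proposition \ref{prop_flow}, the image of $V$ in the tangent space of $\tilde J^d$ contains $\Xi$.

On the other hand, $V\cap T_zZ$ maps to zero there. To see this, note that skeleta consist of coherent sheaves and morphisms between them, so they are parametrized by an algebraic stack locally of finite type. Such a stack is stratified by gerbes over algebraic spaces \cite[Th\'eor\`eme 11.5]{LMB}. A dense open subset of $Z$ maps to one stratum, and we apply generic smoothness to the induced map to the algebraic space. It follows that a nonzero vector in $V\cap T_zZ$ is tangent to a nonsingular curve in $Z$ along which the skeleton becomes constant after a finite extension of the function field. This curve is contracted in $\tilde J^d$ by Lemma \ref{lem_rigid}.

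So $T_zZ$ has codimension at least $\dim\Xi$ in $T_z\tilde X_C$, and $\dim X_C\leq\dim X-\dim U$. As $X$ and $U$ are smooth, the claim follows.

Now take a general line in $|C|$ through $C$. By flatness and Lemma \ref{lem_smooth}, every $L\in W^r_d(C)$ is a limit of points of $W^r_d(C')$, with $C'\neq C$ on this line. Hence $\dim W^r_d(C)$ is at most its generic value. The opposite inequality is upper semicontinuity.

\smallskip
Finally, let $S$ be a weak del Pezzo surface of degree at least $3$ and $C$ any smooth curve on it. We show that a very general $D\in|-K_S|$ satisfies (a) and (b). The anticanonical morphism is an embedding away from the $(-2)$-curves. By the uniform position theorem \cite[III, \S1]{ACGH}, the variety $I$ of tuples $(D,p_1,\dots,p_b)$, with $D$ nonsingular and transverse to $C$, is irreducible. The pair $(p_1,p_2)$ is very general in $C\times C$, and $J(C)$ has only countably many proper closed subgroups. This gives (b).

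Suppose that (a) fails for very general $D$. Since $\Pic(S)$ is countable, one relation with, say, $m_1>m_2$ holds on all of $I$. Exchanging $p_1$ and $p_2$ shows that $\OO_D(e(p_1-p_2))$ is trivial on all of $I$, where $e=m_1-m_2$. Choose an anticanonical divisor $D_0$ that is nonsingular at a general point $p\in C$ and tangent to $C$ there. Choose an analytic arc $D_\tau$, lying in $I$ for $\tau\neq0$, along which $p_1$ and $p_2$ tend to $p$.

Since $h^0(\OO_{D_\tau})=1$ for all $\tau$, there is a family of meromorphic functions $h_\tau$ on $D_\tau$ with divisor $e(p_1-p_2)$ and $h_0=1$. For small $\tau$, the function $\log h_\tau$ is holomorphic outside a small disc around $p$. Let $\omega_\tau$ be a family of generators of the dualizing sheaves. By Stokes' theorem, the integral of $\log(h_\tau)\,\omega_\tau$ over the boundary of the disc vanishes for $\tau\neq0$. By integration by parts, it equals $\pm2\pi\sqrt{-1}\,e\int_{p_2}^{p_1}\omega_\tau$, with the path taken inside the disc. This is nonzero for small $\tau\neq0$, because $\omega_0(p)\neq0$. The contradiction proves (a).
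\end{proof}

\section{Sharpness}\label{sec_sharp}

\begin{proof}[Proof of Theorem \ref{thm_example}]
The Newton polygon is twice the triangle whose vertices and interior lattice points are, respectively,
$$(u_1,u_2,u_3)=(x^3y,\,y^3,\,x),\qquad (w_1,w_2,w_3)=(x^2y,\,xy^2,\,xy).$$
These monomials embed the toric surface $\Sigma$ in $\PP^5$ with degree $7$. Its boundary is the coordinate triangle in the plane $\Pi=\{w_1=w_2=w_3=0\}$. The quadrics
$$w_1^2=u_1w_3,\qquad w_2^2=u_2w_1,\qquad w_3^2=u_3w_2$$
cut out $\Sigma\cup\Pi$ as a set. Indeed, if one $w_i$ vanishes then all do, and otherwise the $u_i$ are determined. The curve $C$ is cut out on $\Sigma$ by a fourth quadric, whose restriction to $\Pi$ is the conic $Q:\sum a_{ij}u_iu_j=0$. So the four quadrics cut out $C\cup Q$. Nondegeneracy along the boundary means that $Q$ meets the triangle in six distinct points. By Bertini's theorem every such conic, singular or not, arises from a nondegenerate polynomial.

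Let $H$ now denote the hyperplane class of $C$, of degree $14$. We have $h^0(H)=6$, since $H^1(\Sigma,\OO(-1))=0$ by toric vanishing. Let $P$ be the sum of the six boundary points and put $B=H-P$. Each edge of the lattice triangle is at lattice distance one from some $w_i$. Hence the $w_i$ span a base point free net in $|B|$, of degree $8$, which defines the birational map $(x:y:1)$. Adjunction gives $K_C=2H-P=H+B$.

Let $L$ have degree $11=g-1$ and $h^0(L)=h^1(L)\geq4$. We claim that $L-B$ or $K_C-L-B$ is effective. If not, let $\pi:C\to\PP^1$ be given by a general pencil in the net, and write $\pi_*L=\bigoplus_{i=1}^8\OO(e_i)$. Then $-2\leq e_i\leq0$, and the values of $h^0$ and $h^1$ force $\pi_*L=\OO^4\oplus\OO(-2)^4$. Multiplication by a third section of the net is a map $\pi_*L\to\pi_*L(1)$, and it must send $\OO^4$ to $\OO(1)^4$. But that section generates $\CC(C)$ over $\CC(\PP^1)$, so it has no invariant subspace of dimension $4$ in the generic fiber. This proves the claim.

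After replacing $L$ by $K_C-L$ if necessary, we have $L=B+Z$ with $Z$ effective of degree $3$. Then $h^0(H-Z)=h^1(L)\geq4$, so $Z$ lies on a line. This line is contained in the four quadrics, so it is a component of $Q$. Conversely, a line contained in $Q$ meets $C$ in a divisor $Z$ of degree $3$, and $H-Z\in W^3_{11}(C)$.

Thus $W^3_{11}(C)$ is finite, and it is nonempty exactly when $Q$ is singular. Finiteness implies $W^3_{10}(C)=\emptyset$. Finally $d_3(C)\leq12$, as we see by subtracting two points from $H$.
\end{proof}

Our last example shows that Theorem \ref{thm_main}(1) does not extend to the dimensions of the loci $W^r_d$, and that the bound on the degree in Theorem \ref{thm_dim} is optimal. It is a variant of the example of Donagi and Morrison \cite{DM} on a K3 double plane.

\begin{exam}
Let $S$ be a del Pezzo surface of degree $2$, written as a double plane $w^2=q_4$. Choose a general linear form $\ell$ and a general cubic form $c_3$. The curves $C_t:c_3+t\ell w=0$ have genus $7$, and they all meet $D=\{\ell=0\}$ in the same scheme. The curve $C_0$ is bielliptic. So $\dim W^1_4(C_0)\geq1$, and $C_0$ has gonality $4$ by the Castelnuovo--Severi inequality. For general $t$, the curve $C_t$ also has gonality $4$, by Theorem \ref{thm_main}. It is birational to a plane sextic, so it has a base point free pencil of degree $5$. By the same inequality it is not bielliptic. Mumford's theorem \cite[IV, (5.2)]{ACGH} now gives $\dim W^1_4(C_t)=0$.
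\end{exam}

\end{document}
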